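# A short proof that the three singular profiles of a Hardy–Sobolev equation with absorption exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cîrstea, Robert and Vétois proved that all three possible singular profiles of positive solutions of $-\Delta u=|x|^{-s}u^{2^\star(s)-1}-\mu u^q$ occur, each in its full range of exponents. We give a short proof of their theorem by elementary ODE arguments. The main new step is a Riccati inequality that replaces their blow-up analysis. It shows that the multi-bump solutions include the whole boundary of a bounded open set of initial data. We thus obtain continuum many of them, where the original theorem gives one.

## 1. Introduction

Let $n\ge3$, $0<s<2$, $\mu>0$ and $1<q<2^\star-1$, where $2^\star=\frac{2n}{n-2}$. Put $2^\star(s)=\frac{2(n-s)}{n-2}$ and
$$a=\frac{n-2}{2},\qquad p=2^\star(s)-1=1+\frac{2-s}{a},\qquad \lambda=a(2^\star-1-q)=2-a(q-1)>0 .$$
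Note that $q>2^\star-2$ if and only if $\lambda<a$. We study positive solutions of
$$-\Delta u=|x|^{-s}u^p-\mu u^q\qquad\text{for }0<|x|<R. \tag{1}$$

The limit equation
$$-\Delta U=|x|^{-s}U^p\qquad\text{in }\mathbb R^n\setminus\{0\} \tag{2}$$
has the non-singular solutions
$$U_\eta(x)=c_0\,\eta^{a}\big(\eta^{2-s}+|x|^{2-s}\big)^{-\frac{n-2}{2-s}},\qquad \eta>0,\quad c_0=\big((n-s)(n-2)\big)^{\frac1{p-1}} .$$
By Hsia, Lin and Wang [5], every positive solution $U$ of (2) that is singular at $0$ has the form $U(x)=|x|^{-a}\varphi(-\log|x|)$, with $\varphi$ positive and periodic (possibly constant).

A solution $u$ of (1) has a *removable* singularity if it extends to a Hölder function near $0$. The three singular profiles are defined as follows, with all limits taken as $x\to0$.

- **(CGS)** $|x|^au(x)-\varphi(-\log|x|)\to0$ for some smooth positive periodic $\varphi$.
- **(MB)** $u=(1+o(1))\sum_{k\ge0}U_{r_k}$ for some sequence $r_k\downarrow0$ with $r_{k+1}=o(r_k)$.
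- **(ND)** $|x|^{s/(q-p)}u(x)\to\mu^{-1/(q-p)}$.

**Theorem.** *There is $R_0=R_0(n,s,q,\mu)>0$ such that the following hold for every $R\in(0,R_0)$.*

*(i) For every $\gamma>0$, equation (1) has exactly one positive radial solution with $u(x)\to\gamma$ as $x\to0$. Its singularity is removable.*

*(ii) If $q>2^\star-2$, then (1) has continuum many positive radial (MB) solutions.*

*(iii) For every positive singular solution $U$ of (2), equation (1) has exactly one positive radial solution with $u/U\to1$ as $x\to0$. It is of type (CGS), and $u/U=1+O(|x|^\lambda)$.*

*(iv) If $q>p$, then (1) has continuum many positive radial (ND) solutions.*

### Previous results

The (CGS) profile goes back to Caffarelli, Gidas and Spruck [1] for $\mu=s=0$, and to [5] for $\mu=0<s$. Cîrstea and Robert [3] proved that every non-removable singularity of a positive solution of (1) is of one of the three types. They also showed that (MB) requires $q>2^\star-2$ and that (ND) requires $q>p$. The ranges in the Theorem are therefore optimal.

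Existence is the main theorem of Cîrstea, Robert and Vétois [4, Theorem 1.3]. Their statement is the one above, with "at least one" in (ii), no rate in (iii), and "infinitely many" in (iv). To my knowledge, theirs is the only previous proof.

### What is new

The contribution is a simpler proof of all four parts, together with the multiplicity in (ii).

| Part | Proof in [4] | Proof here |
|---|---|---|
| (ii), existence | Five-step blow-up analysis as $u(0)\to\infty$, after Chen and Lin [2] | One Riccati inequality (Lemma 2) |
| (ii), profile | The classification theorem of [3] | Comparison of $v\pm v^m$ with exponentials (Lemma 3) |
| (iii) | Separate constructions near and away from the constant profile, with invariance of domain for uniqueness | One contraction (Lemma 4) and a telescoping sum |
| (i) | A cited theorem on singular initial value problems | The same contraction |
| (iv) | A three-dimensional system and a centre-stable manifold theorem | Scalar shooting |

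We use no result from [2], [3] or [4]. Apart from textbook ODE theory, the only input is the description of the singular solutions of (2) quoted above. As in [4], it serves only to identify the functions $U$ in (iii).

Several ingredients are borrowed ideas, and all are proved below. Confining solutions by the Pohozaev function, as in Lemma 1, comes from [4, Section 3]. Obtaining multi-bump solutions as limits of other solutions comes from [2, 4]. Lemma 4 is the classical Lyapunov–Perron argument. The linear growth of Jacobi fields along periodic solutions, and the use of the Pohozaev invariant to obtain convergence rates, are familiar from [6, 7]. The shooting in Section 5 is the simplest case of Ważewski's principle [8].

## 2. Trapped solutions

For radial $u$, put $t=-\log|x|$, $w(t)=u(x)$ and $v=e^{-at}w$. Then (1) is equivalent to each of the equations
$$w''-2aw'=-e^{-(2-s)t}w^p+\mu e^{-2t}w^q, \tag{3}$$
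$$v''=f(v)+\mu e^{-\lambda t}v^q,\qquad f(v):=a^2v-v^p. \tag{4}$$
"Solution" always means positive solution. Solutions are determined by their Cauchy data and depend continuously on them. In particular, distinct solutions remain distinct on every half-line. So it suffices to construct all our solutions on one half-line depending only on $n,s,q,\mu$, and to prove uniqueness near $t=+\infty$. The letter $C$ denotes positive constants.

Let
$$F(x)=a^2x^2-\tfrac{2}{p+1}x^{p+1},\qquad H(x,y)=F(x)-y^2,$$
so that $F'=2f$. Let $M$ and $M_1$ be the positive zeros of $f$ and $F$ respectively. Then $M<M_1$, $F(M)>0$ and $f'(M)<0$. With $c=2\mu/(q+1)$, the Pohozaev function of a solution of (4) is
$$P=H(v,v')+c\,e^{-\lambda t}v^{q+1},\qquad\text{and}\qquad P'=-\lambda c\,e^{-\lambda t}v^{q+1}. \tag{5}$$

Fix $\Lambda>M_1$, and put $E(t)=c\Lambda^{q+1}e^{-\lambda t}$ and $B=(a^2+c\Lambda^{q-1})^{1/2}$. Fix $T\ge0$ such that
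$$E(T)<\min\{F(M),\,-F(\Lambda)\}.$$
At any time $t\ge T$ at which $0<v\le\Lambda$ and $P\ge0$, we have
$$v<\Lambda,\qquad P\le B^2v^2,\qquad |v'|\le Bv. \tag{6}$$
Indeed, $P+v'^2\le B^2v^2$, and $v=\Lambda$ would give $P\le F(\Lambda)+E(T)<0$.

Call a solution *trapped* if it is defined on $[T,\infty)$ and satisfies $v<\Lambda$ and $P\ge0$ there. By (5), it then has a limit $P(\infty)\ge0$.

**Lemma 1.** *Let $v$ solve (4) near some $t_*\ge T$, with $0<v(t_*)<\Lambda$.*

*(a) If $P(t_*)\ge0$, then $v$ continues to $[T,t_*]$, with $0<v<\Lambda$ and $P\ge0$ there.*

*(b) If $P(t_*)>E(t_*)$, then $v$ continues to a trapped solution with $P(\infty)>0$.*

*Proof.* As long as $0<v\le\Lambda$, we have $E'\le P'\le0$. Hence $P(t)\ge P(t_*)$ for $t\le t_*$, and $P(t)\ge P(t_*)-E(t_*)$ for $t\ge t_*$. So (6) applies in the relevant directions. It shows that $v$ cannot reach $\Lambda$, that $v$ cannot tend to $0$ in finite time, and that $v'$ stays bounded. ∎

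## 3. Multi-bump solutions: proof of (ii)

In this section $\lambda<a$. Define
$$\mathcal O=\{(v(T),v'(T)):\ v\text{ is trapped and }P(\infty)>0\}\subset\mathbb R^2 .$$
This set is bounded by (6). It contains $(M,0)$ by Lemma 1(b), since $F(M)>E(T)$. It is also open: a solution with data in $\mathcal O$ satisfies the strict inequalities of Lemma 1(b) at some large $t_*$, and these persist for nearby data. Every ray from $(M,0)$ therefore meets $\partial\mathcal O$, so $\partial\mathcal O$ has the cardinality of the continuum.

The next two lemmas show that every point of $\partial\mathcal O$ gives an (MB) solution, which proves (ii).

**Lemma 2.** *Every point of $\partial\mathcal O$ is the Cauchy datum at $T$ of a trapped solution $v$ such that $P(\infty)=0$ and $v(t)\not\to0$ as $t\to\infty$.*

*Proof.* Fix $b$ with $\lambda<b<a$, and let $g(x)=x^p-(a^2-b^2)x$. For any trapped solution,
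$$\big(e^{-bt}(v'+bv)\big)'=e^{-bt}(v''-b^2v)\ge-e^{-bt}g(v).$$
Since $v$ and $v'$ are bounded, integration gives
$$v'(t)+bv(t)\le\int_t^\infty e^{-b(\tau-t)}g(v(\tau))\,d\tau. \tag{7}$$
We have $g\le0$ near $0$, so $g(x)\le Cx^{q+1}$ on $[0,\Lambda]$. Using $b>\lambda$, then (5), then (6), we get
$$v'+bv\le C\int_t^\infty e^{-\lambda(\tau-t)}v^{q+1}\,d\tau=\frac{C}{\lambda c}\,e^{\lambda t}\big(P(t)-P(\infty)\big)\le Ke^{\lambda t}v^2,$$
where $K=CB^2/(\lambda c)$ does not depend on $v$. Thus $y=e^{\lambda t}v$ satisfies the Riccati inequality
$$y'\le Ky\,(y-\delta),\qquad \delta:=(b-\lambda)/K>0 .$$
If $y<\delta$ at some time, then $y<\delta$ at all later times. In that case $v\to0$, and $P(\infty)=0$ by (6). Hence every solution with data in $\mathcal O$ satisfies
$$\delta e^{-\lambda t}\le v\le\Lambda\quad\text{and}\quad P\ge0\qquad\text{for }t\ge T. \tag{8}$$

Now take a point of $\partial\mathcal O$. Its first coordinate is positive by (8), so it defines a solution $v$. By continuous dependence, $v$ satisfies (8) as long as it exists. By (6), it exists on $[T,\infty)$ and is trapped. Since $\mathcal O$ is open, the data of $v$ are not in $\mathcal O$, and so $P(\infty)=0$.

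If $v\to0$, then (7) gives $v'+bv\le0$ for large $t$. Then $v=O(e^{-bt})$, which contradicts (8) because $b>\lambda$. ∎

It remains to read off the profile. We have $|x|^aU_\eta(x)=\psi(t+\log\eta)$, where
$$\psi(t)=c_0\,e^{-a|t|}\big(1+e^{-(2-s)|t|}\big)^{-\frac{n-2}{2-s}} \tag{9}$$
is the solution of $\psi''=f(\psi)$ with $\psi(0)=M_1$ and $\psi'(0)=0$. With $r_k=e^{-t_k}$, the conclusion of the next lemma is therefore exactly (MB).

**Lemma 3.** *Let $v$ be trapped, with $P(\infty)=0$ and $v\not\to0$. Then there are $t_0<t_1<\cdots$ with $t_{k+1}-t_k\to\infty$ such that*
$$v(t)=(1+o(1))\sum_{k\ge0}\psi(t-t_k)\qquad\text{as }t\to\infty .$$

*Proof. The bumps.* As $t\to\infty$, we have
$$v'^2=F(v)+o(1),\qquad v''=\big(a^2-v^{p-1}+o(1)\big)v .$$
The function $v$ is not eventually monotone, because a limit $\ell>0$ would have to satisfy $F(\ell)=f(\ell)=0$. At critical points, $F(v)=o(1)$. So every sufficiently late critical point is either a nondegenerate minimum with $v=o(1)$ or a nondegenerate maximum with $v=M_1+o(1)$. These points are isolated, they alternate, and they tend to $\infty$.

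Let $t_0<t_1<\cdots$ be these maxima. By continuous dependence,
$$v(t_k+\cdot)\to\psi\qquad\text{locally uniformly on }\mathbb R. \tag{10}$$
The minimum of $v$ on $I_k=[t_k,t_{k+1}]$ tends to $0$, while $\psi>0$. Hence $t_{k+1}-t_k\to\infty$.

Write $\psi_k=\psi(\cdot-t_k)$. By (9) and a geometric series, on $I_k$ we have
$$\sum_{j<k}\psi_j\le Ce^{-a(t_k-t_{k-1})}\psi_k,\qquad \sum_{j>k+1}\psi_j\le Ce^{-a(t_{k+2}-t_{k+1})}\psi_{k+1}.$$
So it suffices to prove that $v/(\psi_k+\psi_{k+1})\to1$ uniformly on $I_k$ as $k\to\infty$.

*Between the bumps.* Fix $m$ with $1<m<\min\{p,q\}$. For small values of $v$, uniformly in $t\ge T$, equation (4) gives $v''-a^2v=o(v^m)$ and
$$(v^m)''-a^2v^m\ge mv^{m-1}v''-a^2v^m=\big((m-1)a^2+o(1)\big)v^m .$$
So there is $v_0>0$ such that the functions $v_\pm=v\pm v^m$ satisfy
$$v_+''\ge a^2v_+\quad\text{and}\quad v_-''\le a^2v_-\qquad\text{wherever }v\le v_0. \tag{11}$$

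On $J_k=[t_k+L,\,t_{k+1}-L]$ we compare them with
$$h_k(t)=c_0\big(e^{-a(t-t_k)}+e^{-a(t_{k+1}-t)}\big),\qquad h_k''=a^2h_k .$$
At both endpoints of $J_k$ we have $v\to\psi(L)$ and $h_k\to c_0e^{-aL}$ as $k\to\infty$. Given $\varepsilon\in(0,1)$, by (9) we can therefore fix $L$ so large that, for all large $k$:

- $v\le v_0$ and $|v_\pm/h_k-1|\le\varepsilon$ at both endpoints of $J_k$;
- $(1-\varepsilon)h_k\le\psi_k+\psi_{k+1}\le h_k$ on $J_k$.

Since $v$ has no local maximum inside $J_k$, we have $v\le v_0$ on all of $J_k$. By (11) and the maximum principle for $\frac{d^2}{dt^2}-a^2$,
$$(1-\varepsilon)h_k\le v_-\le v\le v_+\le(1+\varepsilon)h_k\qquad\text{on }J_k .$$
So on $J_k$ the ratio $v/(\psi_k+\psi_{k+1})$ lies between $1-\varepsilon$ and $\frac{1+\varepsilon}{1-\varepsilon}$. On $I_k\setminus J_k$ it tends to $1$ uniformly, by (10). As $\varepsilon$ is arbitrary, the lemma follows. ∎

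## 4. Prescribed profiles: proof of (i) and (iii)

We say that a function *decays exponentially* if it is $O(e^{-\nu t})$ as $t\to\infty$ for some $\nu>0$.

**Lemma 4.** *Consider the system $Y'=A(t)Y+G(t,Y)$ for $t\ge0$ and $Y$ in a ball about $0\in\mathbb R^2$, with $A$ continuous and $G$ of class $C^1$. Let $\Pi(t,\tau)$ be the propagator of $Y'=AY$ from time $\tau$ to time $t$. Suppose that, for some $\sigma>0$,*
$$|\Pi(t,\tau)|\le C(1+\tau-t)\ \ (t\le\tau),\qquad |G(t,0)|\le Ce^{-\sigma t},\qquad |D_YG|\le C\big(|Y|+e^{-\sigma t}\big).$$
*Then there is a solution $Y=O(e^{-\sigma t})$ near $+\infty$, and every exponentially decaying solution agrees with it near $+\infty$.*

*Proof.* By variation of constants, an exponentially decaying continuous function $Y$ is a solution if and only if
$$Y(t)=-\int_t^\infty\Pi(t,\tau)\,G(\tau,Y(\tau))\,d\tau, \tag{12}$$
because the boundary term $\Pi(t,\tau)Y(\tau)$ tends to $0$ as $\tau\to\infty$.

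Fix any $\nu\in(0,\sigma)$, and consider the continuous functions with $\|Y\|:=\sup_{t\ge t_*}e^{\nu t}|Y(t)|\le1$. On this ball, the right side of (12) has Lipschitz constant $O(e^{-\nu t_*})$, and its value at $Y=0$ has norm $O(e^{-(\sigma-\nu)t_*})$. For all large $t_*$ it is therefore a contraction of the ball into itself.

With $\nu=\sigma/2$, the fixed point satisfies $G(t,Y(t))=O(e^{-\sigma t})$, so $Y=O(e^{-\sigma t})$ by (12). Any two exponentially decaying solutions lie in the same ball once $\nu$ is small and $t_*$ is large, so they coincide. ∎

**Proof of (i).** For $Y=(w-\gamma,w')$, equation (3) has the form in Lemma 4, with $\sigma=2-s$ and
$$A=\begin{pmatrix}0&1\\0&2a\end{pmatrix},\qquad G=\big(0,\ -e^{-(2-s)t}(\gamma+Y_1)^p+\mu e^{-2t}(\gamma+Y_1)^q\big).$$
The eigenvalues of $A$ are $0$ and $2a$, so $\Pi(t,\tau)$ is bounded for $t\le\tau$. We obtain a solution with $w\to\gamma$ and $w'=O(e^{-(2-s)t})$. Thus $|\nabla u|=O(|x|^{1-s})$, and the singularity is removable. Since $(v,v')\to0$, the function $P$ decreases to $0$, and Lemma 1(a) continues the solution to $[T,\infty)$.

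Conversely, let $w$ be any solution with $w\to\gamma$. By (3), $(e^{-2at}w')'=O(e^{-(2a+2-s)t})$. Hence $w'=\alpha e^{2at}+O(e^{-(2-s)t})$ for some constant $\alpha$, and $\alpha=0$ because $w$ is bounded. So $Y$ decays exponentially, and Lemma 4 gives uniqueness. ∎

**Proof of (iii).** Write $U=|x|^{-a}\varphi(t)$, where $\varphi>0$ is periodic and $\varphi''=f(\varphi)$. The condition $u/U\to1$ means $v-\varphi\to0$. Put $\Phi=(\varphi,\varphi')$, and let $H_0$ be the constant value of $H(\Phi)$. At a minimum of $\varphi$ we have $f(\varphi)\ge0$. So $\min\varphi\le M$ and $H_0=F(\min\varphi)>0$. Since $F(\varphi)\ge H_0$, it follows that $\varphi<M_1<\Lambda$.

*Existence.* For $Y=(v,v')-\Phi$, equation (4) has the form in Lemma 4, with $\sigma=\lambda$ and
$$A=\begin{pmatrix}0&1\\f'(\varphi)&0\end{pmatrix},\qquad G=\big(0,\ f(\varphi+Y_1)-f(\varphi)-f'(\varphi)Y_1+\mu e^{-\lambda t}(\varphi+Y_1)^q\big).$$
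The bounds on $G$ hold for $|Y|\le\frac12\min\varphi$. To bound $\Pi$, let $\omega>0$ be a period of $\varphi$.

- If $\varphi$ is constant, then $\varphi\equiv M$, and $\Pi$ is bounded because $f'(M)<0$.
- Otherwise $\Pi(\omega,0)$ has determinant $1$ and fixes $\Phi'(0)\ne0$. So it equals $I+N$ with $N^2=0$, and $\Pi(j\omega,k\omega)=I+(j-k)N$ for integers $j,k$. By periodicity, $|\Pi(t,\tau)|\le C(1+|t-\tau|)$.

Lemma 4 gives a solution with $(v,v')=\Phi+O(e^{-\lambda t})$. It satisfies $P\to H_0>0$, so Lemma 1(a) continues it to $[T,\infty)$.

*Uniqueness.* Let $v$ be any solution with $v-\varphi\to0$, and put $X=(v,v')$. By Lemma 4, it suffices to show that $X-\Phi$ decays exponentially. By (4), $v''-\varphi''\to0$, so $X-\Phi\to0$ by Taylor's formula. Then $P\to H_0$, and (5) gives $H(X(t))=H_0+O(e^{-\lambda t})$.

The orbit $\Gamma=\Phi(\mathbb R)$ is either a closed level curve of $H$ on which $\nabla H\neq0$, or the nondegenerate maximum $(M,0)$ of $H$. In both cases $\operatorname{dist}(\cdot,\Gamma)^2\le C|H-H_0|$ near $\Gamma$. So for each large $t$ there is $\tau$ with
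$$|X(t)-\Phi(\tau)|\le Ce^{-\lambda t/2}.$$
The equations for $X$ and $\Phi$ differ by $O(e^{-\lambda t})$, and $f$ is Lipschitz on $[0,\Lambda]$. Gronwall's inequality over one period therefore gives $|X(t+\omega)-\Phi(\tau+\omega)|\le Ce^{-\lambda t/2}$. Since $\Phi(\tau+\omega)=\Phi(\tau)$, we obtain
$$|X(t+\omega)-X(t)|\le Ce^{-\lambda t/2}.$$
Finally, $X(t+j\omega)\to\Phi(t)$ as $j\to\infty$, so
$$|X(t)-\Phi(t)|\le\sum_{j\ge0}\big|X(t+(j+1)\omega)-X(t+j\omega)\big|\le Ce^{-\lambda t/2}.\qquad∎$$

## 5. Non-differential solutions: proof of (iv)

Let $q>p$, and put
$$\theta=\frac{s}{q-p},\qquad \beta=\theta(q-1)-2=\frac{(p-1)\lambda}{q-p}>0,\qquad \kappa=\mu^{-\frac{p-1}{q-p}} .$$
We look for solutions of the form
$$w=\mu^{-\frac1{q-p}}e^{\theta t}\big(1+e^{-\beta t}z\big)$$
with $z$ bounded. Any such solution is of type (ND). Equation (3) becomes
$$z''+c_1z'+c_2z=e^{\beta t}Q(t,z), \tag{13}$$
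where $c_1=2(\theta-\beta-a)$, $c_2=(\theta-\beta)(\theta-\beta-2a)$, and
$$Q(t,z)=\kappa e^{\beta t}\big[(1+e^{-\beta t}z)^q-(1+e^{-\beta t}z)^p\big]-\theta(\theta-2a).$$
For fixed $z$, we have $Q(t,z)\to\kappa(q-p)z-\theta(\theta-2a)$ as $t\to\infty$.

Fix $Z$ with $\kappa(q-p)Z>|\theta(\theta-2a)|$. Then fix $T'\ge T$ such that $Ze^{-\beta T'}<1$ and $\pm e^{\beta t}Q(t,\pm Z)>|c_2|Z$ for all $t\ge T'$. At such times, (13) gives
$$z=\pm Z\ \text{ and }\ z'=0\quad\Longrightarrow\quad\pm z''>0. \tag{14}$$

Fix $d\in(-Z,Z)$. For $\xi\in[-Z,Z]$, solve (13) forward from
$$z(T')=\xi,\qquad z'(T')=\xi+d .$$
Let $S_\pm$ be the set of $\xi$ for which $|z|$ reaches $Z$, and first does so with $z=\pm Z$. At that first time, $\pm z'>0$. If the time is $T'$, this holds because $|d|<Z$. If it is later, then $\pm z'\ge0$, and by (14) equality would force $|z|>Z$ just before.

By continuous dependence, $S_+$ and $S_-$ are therefore relatively open in $[-Z,Z]$. They are disjoint, and $\pm Z\in S_\pm$. Since $[-Z,Z]$ is connected, some $\xi$ lies in neither set.

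The corresponding solution satisfies $|z|<Z$ as long as it exists. Equation (13) is linear in $z'$, so $z'$ cannot blow up in finite time, and the solution exists on $[T',\infty)$. It gives a positive (ND) solution. Different values of $d=z'(T')-z(T')$ give different solutions, which proves (iv).

The Theorem follows, with $R_0=e^{-T}$ if $q\le p$ and $R_0=e^{-T'}$ if $q>p$. ∎
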